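\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\HH{\mathfrak{H}}
\def\F{\mathcal{F}}
\def\WW{\mathcal{W}}
\def\bW{\mathbf{W}}
\def\bH{\mathbf{H}}
\def\bU{\mathbf{U}}
\def\ve{\varepsilon}
\def\ov{\overline}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\dd{\mathrm{d}}

\title{The strong spatial Markov property of Brownian disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a spatial Markov property of the free Brownian disk at an arbitrary local set, that is, at any random compact set that can be recognized from its own neighborhoods. The connected components of the complement, completed for their intrinsic metrics, are independent free Brownian disks conditionally on their perimeters and on everything that is visible near the set. No regularity or connectedness is assumed, and the set need not be produced by an exploration. This extends a theorem of Le Gall and Riera about hulls centered at a boundary point. We deduce the corresponding property of the Brownian half-plane, which answers a question of the same authors.
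\end{abstract}

\section{Introduction}

Brownian disks, constructed by Bettinelli \cite{Bet} and by Bettinelli and Miermont \cite{BM}, are the random metric spaces that describe large planar maps with a boundary. We deal here with the free Brownian disk, which has a prescribed perimeter and a random volume, and with its non-compact relative, the Brownian half-plane \cite{BMR,GM0}. Much of the discrete theory rests on one fact: when a piece of a Boltzmann map is revealed starting from the boundary, the remaining holes are filled by independent Boltzmann maps (see \cite{Cur}).

Le Gall and Riera \cite{LGR} found a continuous version of a single step of this procedure. They remove from a free Brownian disk the hull of radius $r$ centered at a boundary point, relative to a second boundary point. They show that the remaining space is a free Brownian disk for its intrinsic metric, and that it depends on the hull only through its perimeter. They present this result as a step towards a general spatial Markov property. In \cite{LGR2} they treat the half-plane, and ask for a general class of sets, comparable to the stopping times of Brownian motion, whose removal leaves an independent Brownian half-plane. The purpose of this work is to establish the general property in both models.

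Let us describe the sets that we remove. Let $X$ be a free Brownian disk with metric $d$ and volume measure $V$, and let $K$ be a random compact subset of $X$, which may involve additional randomness. We say that $K$ is a \emph{local set} if, whenever two realizations of the disk agree on an open set $O$, the two conditional laws of $K$ agree on the event $\{K\subset O\}$. Section \ref{sec:local} gives the precise definition. Hulls, balls centered at boundary points, neighborhoods of fixed closed subsets of the boundary, and boundary clusters of continuum percolation are examples. The class is stable under taking neighborhoods, conditionally independent unions and limits in distribution. Adding $\partial X$ to a local set gives a local set, so we may assume that $K$ contains $\partial X$.

Our main result (Proposition \ref{geometry} and Theorem \ref{main}) holds for every such set. Almost surely, each connected component $U$ of $X\setminus K$ has a perimeter
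$$|\partial U|=\lim_{\ve\to0}\ve^{-2}\,V\big(\{y\in U:d(y,K)\leq\ve\}\big)\in(0,\infty),$$
and the completion of $U$ for its intrinsic metric is a compact topological disk. These completions are independent free Brownian disks, conditionally on the information contained in an infinitesimal neighborhood of $K$. This information includes the perimeters, and the way in which the boundaries of the components are attached to $K$. There may be infinitely many components, and they are not required to touch $\partial X$ or to be Jordan domains. Regularity of $K$ is a conclusion rather than an assumption: $K$ is automatically connected (Proposition \ref{connected}), and each component is bounded by a continuous loop of Hausdorff dimension at most two (Corollary \ref{coro}).

In the Brownian half-plane, we show that the unbounded component of the complement of any compact local set is a Brownian half-plane, which is independent of the set and of the other components. The bounded components are conditionally independent Brownian disks (Theorem \ref{half}). This answers the question of \cite{LGR2}.

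Let us compare these results with earlier work. To our knowledge, the previous spatial Markov properties in Brownian geometry all concern particular sets or particular explorations. Balls and hulls centered at a typical point are studied in \cite{Disks,spine,MS,LGM}, and both Miller and Sheffield \cite{MS} and Riera \cite{Rie} allow the radius to be a stopping time. Hulls centered on a boundary segment of the half-plane are treated in \cite{LGR2}. Gwynne and Miller \cite{GM2} show that scaling limits of percolation interfaces cut out Brownian disks. Recently, Mourichoux and Riera \cite{MR} iterated the removal of small hulls in the half-plane and obtained scaling limits for the resulting explorations. For planar maps, Araya, Fredes and Sep\'ulveda \cite{AFS} prove the Markov property at all stopping submaps, and show that some of these cannot be reached by peeling. Theorem \ref{main} is a continuous counterpart of their strong Markov property. They also prove a converse, and we do not obtain one here. The name ``local set'' and the plan of approximating such a set from outside come from the theory of Schramm and Sheffield \cite{SS} for the Gaussian free field.

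We now comment on the proofs, which take the theorem of \cite{LGR} as their input. For the free field, one approximates a local set by unions of dyadic squares. A Brownian disk carries no fixed grid, and we use instead a countable family of finite sequences of peeling steps. We select the sequences that enclose $K$ by an algorithm that looks at the whole of $K$. Its intermediate stages are therefore not Markovian, but its output can be recognized from the region that has been peeled, and this is sufficient. Each component of $X\setminus K$ is then an increasing limit of Brownian disks. As in \cite[Section 5]{LGR}, we compare metrics after discarding a thin neighborhood of the boundary. No estimate on $K$ is needed at this point, because the required compactness comes from the known law of the approximating disks.

The paper is organized as follows. Section 2 defines local sets and recalls the results of \cite{LGR}. Section 3 constructs the approximations and shows that local sets are connected. The passage to the limit is carried out in Section 4, and Section 5 deals with the half-plane.

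\tableofcontents

\section{Preliminaries}

\subsection{Surfaces and Brownian disks}

If $A$ is a subset of a metric space, $A^r$ denotes the set of points at distance at most $r$ from $A$, and $B_r(x):=\{x\}^r$. Let $U\neq X$ be a connected open subset of a boundedly compact geodesic space $(X,d)$. Its intrinsic metric $d_U$ is the infimum of the lengths of paths in $U$. It is finite and agrees with $d$ near every point of $U$. We write $\wh U$ for the completion of $(U,d_U)$, and $\pi:\wh U\to\ov U$ for the $1$-Lipschitz extension of the identity. Following a geodesic up to its exit from $U$ shows that
\begin{equation}\label{dist-bdry}
d_U(y,\wh U\setminus U)=d(y,X\setminus U),\qquad y\in U.
\end{equation}

A \emph{surface} with perimeter $L\in(0,\infty)$ is a quadruple $X=(X,d,V,\Gamma)$ as follows. The space $(X,d)$ is geodesic and homeomorphic to the closed disk, with boundary $\partial X$ and interior $X^\circ$. The measure $V$ is finite, has full support and does not charge $\partial X$. Finally, $\Gamma$ is an $L$-periodic simple loop with range $\partial X$.

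We realize all spaces as closed subsets of $C([0,1],\R)$, so that a random surface and a random compact subset of it are ordinary random variables in Polish spaces. Statements about the law or the convergence of surfaces refer to their isomorphism classes and to the Gromov--Hausdorff--Prokhorov--uniform (GHPU) distance \cite{GM0}, loops being reparametrized by $[0,1]$. We also use the variants of this distance for spaces with a marked compact subset or with two loops. We do not comment on the measurability of explicit metric constructions.

Let $\P_L$ be the law of the curve-decorated free Brownian disk with perimeter $L$. It is carried by surfaces, and has the following properties (see \cite[Sections 3.4 and 4.1]{LGR}).
\begin{itemize}
\item[(B1)] Under $\P_1$, the surface $(X,\sqrt L\,d,L^2V,\Gamma(\cdot/L))$ has law $\P_L$, and $V(X)$ has density $(2\pi v^5)^{-1/2}e^{-1/(2v)}$. In particular, $\E_L[V(X)]=L^2$.
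\item[(B2)] Almost surely, the measures $\ve^{-2}\mathbf 1_{\{d(x,\partial X)\leq\ve\}}V(\dd x)$ converge weakly, as $\ve\to0$, to the pushforward of Lebesgue measure on $[0,L]$ under $\Gamma$ \cite[Theorem 9]{Repre}. Simple loops with this property are called \emph{standard boundary curves}. They are exactly the loops $t\mapsto\Gamma(s\pm t)$, and $\P_L$ is invariant when $\Gamma$ is replaced by one of them, for a fixed $s$ and a fixed sign.
\item[(B3)] Almost surely, the intrinsic metric of $X^\circ$ is $d$. Indeed, pairs of points joined by a geodesic that avoids $\partial X$ are dense in $X\times X$ \cite[Lemma 19]{BM}.
\end{itemize}
We write $\P^\bullet_L$ for the probability measure with density $V(X)/L^2$ with respect to $\P_L$. It has the same scaling and invariance properties.

\subsection{Local sets}\label{sec:local}

Let $X$ and $X'$ be two surfaces with the same perimeter. A \emph{local isomorphism} is a homeomorphism $\phi:O\to O'$ between open subsets of $X$ and $X'$ that preserves volumes and lengths of paths, and respects the boundary curves. The last condition means that $\Gamma(t)\in O$ if and only if $\Gamma'(t)\in O'$, and that $\phi(\Gamma(t))=\Gamma'(t)$ for such $t$.

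\medskip\noindent\textit{Definition.} Let $X$ be a free Brownian disk with perimeter $\xi$. Let $K$ be a random nonempty compact subset of $X$, and let $M$ be a random variable with values in a Polish space, called the mark. The pair $(K,M)$ is \emph{local} if there are a regular conditional distribution $Q_X$ of $(K,M)$ given $X$, and a Borel set $\Omega_0$ carrying the law of $X$, such that
\begin{equation}\label{local}
\int_{\{K\subset O\}}f(\phi(K),M)\,\dd Q_X=\int_{\{K\subset O'\}}f(K,M)\,\dd Q_{X'}
\end{equation}
for all $X,X'\in\Omega_0$, every local isomorphism $\phi:O\to O'$ and every measurable $f\geq0$. When the mark is constant, we call $K$ a \emph{local set}.

\medskip
The mark may record anything that was learned while finding $K$. If $K$ is a function of $X$, condition \eqref{local} says that $K(X)\subset O$ implies $K(X')=\phi(K(X))$, which is the analog of Galmarino's test for stopping times. The next lemma will be used repeatedly.

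\begin{lemma}\label{nbhd}
Let $(X,d)$ and $(X',d')$ be boundedly compact geodesic spaces, and let $A\subset X$ be compact and nonempty.

\noindent{\rm(i)} Let $\phi:O\to O'$ be a length-preserving homeomorphism between open sets. If $A^r\subset O$, then $\phi(A^r)=\phi(A)^r$, and $d'(\phi(x),\phi(A))=d(x,A)$ for every $x\in A^r$.

\noindent{\rm(ii)} Let $W\subset X\setminus A$ and $W'\subset X'$ be nonempty open sets. Let $\phi:X\setminus W\to X'\setminus W'$ be a homeomorphism that maps $\partial W$ onto $\partial W'$ and preserves lengths in $X\setminus\ov W$. Then $d(A,\ov W)=d'(\phi(A),\ov{W'})$, and $\phi$ maps the points of $\partial W$ nearest to $A$ onto the points of $\partial W'$ nearest to $\phi(A)$.
\end{lemma}

\begin{proof}
(i) A geodesic of length at most $r$ starting from $A$ stays in $O$, and its image has the same length. Conversely, take a geodesic of length at most $r$ starting from $\phi(A)$. As long as it stays in $O'$, its preimage stays in $A^r$. It therefore never leaves the compact subset $\phi(A^r)$ of $O'$, and its preimage has the same length.

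(ii) Set $m=d(A,\ov W)$. If $m=0$, the nearest points are those of $A\cap\partial W$ and the claim is clear. Otherwise, (i) applied with every $r<m$ gives $d'(\phi(A),\ov{W'})\geq m$, and equality follows by symmetry. The nearest points are the points of $\partial W$ in the closure of $\{x:d(x,A)<m\}$, and this description is preserved by $\phi$.
\end{proof}

By (i), if $K$ is local then so is $K^r$. So are $K\cup\partial X$, and the union of two local sets that are conditionally independent given $X$. For an example with additional randomness, take a Poisson process with intensity $\lambda V$, and let $S$ consist of $\partial X$ and of the Poisson points joined to $\partial X$ by a chain of Poisson points with steps at most $r$. Then $S^r$ is local, again by (i). Many more examples arise as limits.

\begin{proposition}\label{limits}
Let $K_n$, $n\geq1$, be local sets of the same Brownian disk $X$. Then the pairs $(X,K_n)$ are tight, and if $(X,K)$ is a subsequential limit in distribution, $K$ is a local set.
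\end{proposition}

\begin{proof}
Tightness holds because $K_n\subset X$. Assume convergence, and let $Q^n_X$ and $Q_X$ be the conditional laws of $K_n$ and $K$. Let $(f_k)$ be a convergence-determining sequence of continuous functions bounded by $1$ on the space of compact sets. Since the law of $X$ is fixed, $Q^n_X(f_k)\to Q_X(f_k)$ weakly in $L^2$ for every $k$. By Mazur's lemma, there are convex combinations $\ov Q{}^n$ of the kernels $Q^m$ such that
$$\sum_k2^{-k}\,\E\big[(\ov Q{}^n_X(f_k)-Q_X(f_k))^2\big]\leq2^{-n}.$$
Hence $\ov Q{}^n_X\to Q_X$ weakly, for almost every $X$. Each $\ov Q{}^n$ satisfies \eqref{local}. The compact subsets of $O$ form an open set for the Hausdorff distance in $X$, and $\phi$ maps this set homeomorphically onto its analog for $O'$. So \eqref{local} passes to the limit for continuous functions with compact support in this open set, which is enough.
\end{proof}

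\subsection{Hulls centered at a boundary point}

A \emph{hole} of a surface $X$ is a connected open set $W\subset X^\circ$, given with a loop $\Gamma_W$, such that $d_W$ extends continuously to a metric on $\ov W$ and $\bW:=(\ov W,d_W,V,\Gamma_W)$ is a surface with boundary $\partial W=\ov W\setminus W$. We write $L_W$ for its perimeter. A hole of $\bW$ is a hole of $X$. By (B3), the interior of a Brownian disk is a hole.

Let $X$ have law $\P_L$, fix $r>0$ and $\alpha\in(0,1)$, and set $p=\Gamma(0)$. We argue on the event $\{d(p,\Gamma(\alpha L))>r\}$. Let $C$ be the component of $X\setminus B_r(p)$ that contains $\Gamma(\alpha L)$. Set $W=C\cap X^\circ$, and let $H=X\setminus C$ be the hull. We call $H\cap\ov W$ the \emph{seam}. It is the topological boundary of $H$, and $d(p,\cdot)=r$ on it. Let $(T_-,T_+)$ be the component of $\{t:d(p,\Gamma(t))>r\}$ that contains $\alpha L$. The following statement collects Theorems 16, 22 and 23 of \cite{LGR} and the constructions of Sections 6.2 and 6.3 there.

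\begin{theorem}[Le Gall and Riera]\label{input}
Almost surely, $C\cap\partial X=\Gamma((T_-,T_+))$. The intrinsic metrics of $C$ and of the topological interior of $H$ extend continuously to metrics $d_W$ on $\ov W$ and $d_H$ on $H$. There is a parametrization of the seam by an interval of length $P$ with the following properties. Let $\Gamma_W$ follow $\Gamma$ from $T_-$ to $T_+$ and then return along the seam. Let $\Gamma_H$ be obtained from $\Gamma|_{[0,L]}$ by replacing the arc from $T_-$ to $T_+$ with the seam. Then $T_-$, $T_+$ and $P$ are functions of $\bH:=(H,d_H,V,\Gamma_H)$, and conditionally on $\bH$, the space $\bW=(\ov W,d_W,V,\Gamma_W)$ has law $\P_{T_+-T_-+P}$.
\end{theorem}

By (B3) applied to $\bW$, the metric $d_W$ is also the intrinsic metric of $W$, so $W$ is a hole. We call the passage from $X$ to $W$ a \emph{peeling step}.

We need two further facts about the construction of $X$ used in \cite[Section 6.2]{LGR}. First, $d(y,z)$ is defined there as an infimum over concatenations of finitely many pieces of geodesics towards $p$. The function $d(p,\cdot)$ is strictly monotone along each piece, so the piece meets the seam at most once. It thus splits into at most two paths, each of which lies in $C$ or in the interior of $H$, except possibly for an endpoint. Since $d\leq d_H$ and $d\leq d_W$, we get
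\begin{equation}\label{glue}
d(y,z)=\inf\sum_{k=1}^m\delta_k,
\end{equation}
where the infimum is over chains $y=y_0,\ldots,y_m=z$ in which each pair $(y_{k-1},y_k)$ lies either in $H$, with $\delta_k=d_H(y_{k-1},y_k)$, or in $\ov W$, with $\delta_k=d_W(y_{k-1},y_k)$.

Second, $d(p,\Gamma(\cdot))/\sqrt3$ is a five-dimensional Bessel bridge. The surface $\bW$ is built from the excursion of this bridge over $(T_-,T_+)$, and from the Poisson trees attached to this interval. The conditional density of $P$ given the interval is computed in \cite[Section 6.1]{LGR}, and is positive on $(0,\infty)$. The Markov property of the bridge then gives the following.
\begin{itemize}
\item[(B4)] Take $N$ values of $\alpha$, with the same $r$. Condition on the corresponding intervals, and assume that they are distinct. Then the $N$ holes are independent. If an interval has length $a$, the law of its hole is equivalent to the measure $\int_a^\infty\P_z\,\dd z$.
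\end{itemize}

\section{Iterating the peeling step}

In this section and the next one, $X$ is a free Brownian disk with perimeter $\xi$.

\subsection{Schemes and matchings}

A \emph{scheme} is a rule for performing a fixed number $n\geq0$ of peeling steps. We start from $W_0=X^\circ$. At step $k$, we replace the curve of $\bW_{k-1}$ by $\Gamma_{W_{k-1}}(s_k+\cdot)$, and we peel with parameters $(r_k,\alpha_k)$. This gives a hull $\bH_k$ and a hole $W_k$. We require that $(s_k,r_k,\alpha_k)$ be a measurable function of $(\bH_1,\ldots,\bH_{k-1})$. The scheme fails if the target of some step lies in the ball, and it may also be declared to fail at any stage, by a measurable decision based on the hulls obtained so far. If it succeeds, it produces the hole $W=W_n$. Its \emph{record} is the sequence of isomorphism classes $(\bH_1,\ldots,\bH_n)$.

By Theorem \ref{input}, (B2) and induction, $L_W$ is a function of the record, and
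\begin{equation}\label{weak}
\text{on the event of success, the conditional law of $\bW$ given the record is $\P_{L_W}$.}
\end{equation}
We shall use only countably many schemes. We call a surface \emph{good} if it belongs to a Borel set of full measure on which all the almost sure statements about these schemes hold, including \eqref{glue} at every step. We allow ourselves to shrink this set countably many times. When a local pair is given, we take it inside $\Omega_0$.

\begin{lemma}\label{match}
Suppose that a scheme succeeds with the same record in two good surfaces $X$ and $X'$. Then there is a homeomorphism $\phi:X\setminus W\to X'\setminus W'$ such that, for $0\leq k\leq n$, we have $\phi\circ\Gamma_{W_k}=\Gamma_{W'_k}$, and $\phi$ restricts to a local isomorphism between the open subsets $\ov{W_k}\setminus\ov W$ of $\bW_k$ and $\ov{W'_k}\setminus\ov{W'}$ of $\bW'_k$.
\end{lemma}

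We call such a map $\phi$ a \emph{matching}.

\begin{proof}
We use induction on $n$. For $n=0$, take $\phi=\Gamma'\circ\Gamma^{-1}$. For $n\geq1$, the induction hypothesis applied in $\bW_1$ and $\bW'_1$ gives a map $\psi$ on $\ov{W_1}\setminus W$. There is also an isomorphism $\chi$ from $\bH_1$ onto $\bH'_1$. Both maps respect the parametrizations of the seam, so together they define a homeomorphism $\phi$ on $X\setminus W=H_1\cup(\ov{W_1}\setminus W)$. It preserves volumes and boundary curves. It remains to check that it preserves lengths in $X\setminus\ov W$.

Let $x\notin\ov W$, set $\rho=d(x,\ov W)/5$, and take $y,z\in B_\rho(x)$. Consider a chain as in \eqref{glue}, for the first step, with total length less than $3\rho$. A link in $H_1$ is mapped by $\chi$ to a link of the same length. A link in $\ov{W_1}$ is realized by a $d_{W_1}$-geodesic, which stays in $B_{4\rho}(x)$ and so avoids $\ov W$. Its image under $\psi$ is a path of the same length. Hence $d'(\phi(y),\phi(z))\leq d(y,z)$. Thus $\phi$ is locally $1$-Lipschitz on $X\setminus\ov W$, and by symmetry so is its inverse.
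\end{proof}

Now let $(K,M)$ be a local pair. Given a scheme, we say that a random variable $F(X,K,M)$ is \emph{exterior} if $F(X',\phi(K),M)=F(X,K,M)$ whenever $\phi$ is a matching and $K\cap\ov W=\varnothing$.

\begin{lemma}\label{exterior}
{\rm(i)} Let $f$ be a measurable real function such that $f(X)=f(X')$ whenever there is a matching between $X$ and $X'$. Then, on the event of success, $f(X)$ is almost surely a function of the record.

\noindent{\rm(ii)} Let $F\geq0$ be exterior, and assume that $F$ vanishes unless the scheme succeeds and $K\cap\ov W=\varnothing$. Then, for every measurable $G\geq0$,
$$\E[F\,G(\bW)]=\E\big[F\,\E_{L_W}[G]\big].$$
\end{lemma}

\begin{proof}
Take two copies of $X$ that have the same record and are conditionally independent given this record. By Lemma \ref{match}, $f$ takes the same value at both, which gives (i). For (ii), apply \eqref{local} to the restriction of a matching to $X\setminus\ov W$. This shows that $f(X)=\int F\,\dd Q_X$ satisfies the assumption of (i). We conclude with \eqref{weak}.
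\end{proof}

The proof of (ii) remains valid if we add to $(K,M)$ further random objects attached to $X$, provided that matchings transport their conditional law on the event $\{K\cap\ov W=\varnothing\}$.

\subsection{Peeling around finitely many points}\label{sec:tree}

Fix $\delta>0$ and an enumeration of $\Q\cap(0,1)$. Let $S$ be the hole produced by a scheme. Let $A$ be a finite nonempty set of rationals in $[0,1)$, which we identify with the set of points $\Gamma_S(aL_S)$, $a\in A$.

We build a tree of holes with root $S$. A vertex $W$ is \emph{terminal} if $d_S(A,\ov W)>3\delta$. Otherwise, let $s\in[0,L_W)$ be the smallest minimizer of $d_S(A,\Gamma_W(s))$, and remove from $\ov W$ the $d_W$-ball of radius $\delta$ centered at $\Gamma_W(s)$. The children of $W$ are the sets $C\cap W$, where $C$ ranges over the components of the remaining set that meet $\partial W$. We label the child $C\cap W$ by the first rational $\alpha$ such that $\Gamma_W(s+\alpha L_W)\in C$. Vertices are then indexed by finite sequences $u$ of rationals. We write $W_u$ for the vertex with index $u$, if it exists, and $L_u$ for its perimeter.

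Each $W_u$ is produced by a scheme. To see this by induction, apply Lemma \ref{nbhd} (ii) in the surface $\mathbf S$. It shows that both $s$ and the property of being terminal are preserved by matchings, so they are functions of the record by Lemma \ref{exterior} (i). Whether $\alpha$ is the first rational in its arc is determined by the next hull.

\begin{lemma}\label{finite}
Almost surely, the tree has no infinite line of descent along which the volumes are bounded away from $0$.
\end{lemma}

\begin{proof}
The function $g(\rho)=\E_1[V(B_\rho(\Gamma(0)))]$ is positive and nondecreasing on $(0,\infty)$. By \eqref{weak} and (B1), the ball removed at a non-terminal vertex $u$ has conditional mean volume $L_u^2\,g(\delta/\sqrt{L_u})$, and $W_u$ has conditional mean volume $L_u^2$. The removed balls are disjoint up to sets of zero volume. Therefore
$$\E\Big[\sum_{u\text{ non-terminal}}V(W_u)\,g(\delta/\sqrt{L_u})\Big]\leq\E[V(X)]=\xi^2.$$
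Almost surely, then, $L_u\to\infty$ along any infinite line of descent whose volumes are bounded below. On the other hand, the holes of generation $k$ are disjoint, so $\E[\sum_{|u|=k}L_u^2]\leq\xi^2$. By Fatou's lemma, for every $b>0$ the probability that such a line exists is at most
$$\liminf_{k\to\infty}\P\big(L_u>b\text{ for some $u$ with }|u|=k\big)\leq\xi^2/b^2.\qedhere$$
\end{proof}

\subsection{Enclosing a connected set}

A \emph{word} is a finite sequence $w=(\delta;(A_1,u_1),\ldots,(A_m,u_m))$, where $\delta=1/n$ for some integer $n\geq1$, and $A_j,u_j$ are as in Section \ref{sec:tree}. Starting from $S_0=X^\circ$, let $S_j$ be the vertex $u_j$ of the tree built from $S_{j-1}$, $A_j$ and $\delta$. We declare failure unless each of these vertices exists and is terminal. This defines a scheme, which produces the hole $W_w:=S_m$. There are countably many words, so we may assume that Lemma \ref{finite} holds for all the trees involved whenever $X$ is good.

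Let $X$ be good, and let $K$ be \emph{any} connected compact set containing $\partial X$. Fix an enumeration of the finite sets of rationals in $[0,1)$. We let $\WW_\delta(X,K)$ be the set of successful words with parameter $\delta$ such that:
\begin{itemize}
\item for $1\leq j\leq m$, the set $K^\delta\cap\partial S_{j-1}$ is nonempty, and $A_j$ is the first finite set at Hausdorff distance less than $\delta$ from it, for the metric $d_{S_{j-1}}$;
\item $K^\delta\cap\ov{S_m}=\varnothing$.
\end{itemize}
Since $S_j$ is terminal, the first condition implies
\begin{equation}\label{clear}
d_{S_{j-1}}\big(K^\delta\cap\partial S_{j-1},\,\ov{S_j}\big)>2\delta.
\end{equation}

\begin{proposition}\label{cover}
{\rm(i)} The holes $W_w$, $w\in\WW_\delta(X,K)$, are disjoint, and their closures avoid $K$.

\noindent{\rm(ii)} If $w\in\WW_\delta(X,K)$ and $\phi$ is a matching from $X$ to $X'$ for the scheme of $w$, then $w\in\WW_\delta(X',\phi(K))$.

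\noindent{\rm(iii)} Let $C$ be a compact subset of a component of $X\setminus K$. For all large $n$, there is a word $w\in\WW_{1/n}(X,K)$ such that $C\subset W_w$.
\end{proposition}

\begin{proof}
(i) No word of $\WW_\delta(X,K)$ extends another one. Two distinct words thus first differ at some $u_j$, and distinct terminal vertices of a tree are disjoint.

(ii) Set $K'=\phi(K)$. Since $K^\delta$ avoids $\ov{W_w}$, Lemma \ref{nbhd} (i) gives $\phi(K^\delta)=(K')^\delta$. In particular $(K')^\delta$ avoids $\ov{W'_w}$, and $\phi$ maps $K^\delta\cap\partial S_{j-1}$ onto $(K')^\delta\cap\partial S'_{j-1}$. The choice of $A_j$ depends only on which pairs $(y,z)\in(K^\delta\cap\partial S_{j-1})\times\partial S_{j-1}$ satisfy $d_{S_{j-1}}(y,z)<\delta$. By \eqref{clear}, the $d_{S_{j-1}}$-ball of radius $\delta$ centered at such a point $y$ avoids $\ov{W_w}$. Lemma \ref{nbhd} (i), applied in $\mathbf S_{j-1}$, shows that these pairs correspond under $\phi$. So the same sets $A_j$ are chosen in $X'$.

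(iii) Enlarging $C$, we may assume that it is connected and has nonempty interior. A bounded open subset of the plane has the same diameter as its boundary. A homeomorphism from $X$ onto the closed unit disk is uniformly continuous in both directions. So there is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that
$$\operatorname{diam}B\leq\omega(\operatorname{diam}\partial B)\quad\text{for every nonempty open set }B\subset X^\circ.$$
Take $\delta=1/n$ so small that $d(C,K)>6\delta$ and $\operatorname{diam}C>\omega(2\delta)$.

Suppose that we have constructed $S_0,\ldots,S_{j-1}$, all containing $C$. If $K^\delta$ avoids $\ov{S_{j-1}}$, we are done. Otherwise $K^\delta$ meets $\partial S_{j-1}$, because $K^\delta$ is connected and contains $\partial X$. This defines $A_j$ and its tree. Let $W$ be a non-terminal vertex of this tree containing $C$. The ball removed at $W$ is centered within distance $3\delta$ of $A_j$, hence within distance $5\delta$ of $K$, so it avoids $C$. Thus $C$ lies in one component of its complement in $\ov W$. If this component did not meet $\partial W$, it would be an open subset of $X^\circ$ whose boundary lies in the ball, and its diameter would be at most $\omega(2\delta)$. This is impossible, so $C$ lies in a child of $W$. By Lemma \ref{finite}, $C$ lies in a terminal vertex, which we take as $S_j$.

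It remains to see that this construction stops. We claim that, for $y\in K$,
\begin{equation}\label{progress}
B_\delta(y)\not\subset S_{j-1}\quad\Longrightarrow\quad B_\delta(y)\cap\ov{S_j}=\varnothing.
\end{equation}
Indeed, a point $z\in B_\delta(y)\cap\ov{S_j}$ would be joined to the complement of $S_{j-1}$ by a path of length at most $2\delta$ inside $B_\delta(y)\subset K^\delta$. Stopping this path when it first reaches $\partial S_{j-1}$ contradicts \eqref{clear}.

Since $K$ is compact and connected, there is an integer $N$ such that every $y\in K$ is the end of a chain $y_0,\ldots,y_N$ in $K$ with $y_0\in\partial X$ and $d(y_{k-1},y_k)\leq\delta$. By \eqref{progress} and induction on $k$, the ball $B_\delta(y_k)$ avoids $\ov{S_{k+1}}$, if this hole is constructed. So the construction stops after at most $N+1$ stages.
\end{proof}

\subsection{Local sets are connected}

\begin{proposition}\label{connected}
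A local set $K$ that contains $\partial X$ is almost surely connected.
\end{proposition}

\begin{proof}
The idea is that an isolated piece of $K$ could be reproduced many times in the same disk, and each copy would be selected with a fixed positive probability.

Suppose that $K$ is disconnected. By Zoretti's theorem \cite[Chapter VI]{Why}, there is a Jordan curve in $X\setminus K$ whose inner domain $D$ meets $K$. The set $K\cap D$ is compact, and $X\setminus D$ is a connected compact set containing $\partial X$. Proposition \ref{cover}, applied to $X\setminus D$, gives a word $w$ whose hole $W=W_w$ satisfies $K\cap D\subset W$ and $\ov W\subset D$. One more peeling step in $\bW$, with $s=0$, $\alpha=1/2$ and a small rational radius $r$, gives a hole $W^*$ that still contains $K\cap D$.

Assume that this happens with positive probability. By countability, we can fix $w$, $r$ and $c>0$ such that the following event $\mathcal E$ has positive probability: both holes exist and
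\begin{equation}\label{piece}
Q_X\big(K\subset(X\setminus\ov W)\cup W^*,\ K\cap W^*\neq\varnothing\big)\geq c.
\end{equation}
Condition on a suitable value of the record of $w$. We obtain a probability measure $\P'$ under which $X$ is good and has this record, $\bW$ is a free Brownian disk with a fixed perimeter, and $\P'(\mathcal E)>0$. Let $\mathcal S$ be the set of the surfaces $\bW^*$ that arise from good surfaces in $\mathcal E$ with this record. It is analytic, hence universally measurable. By (B4), there is $a>0$ such that $\int_a^\infty\P_z(\mathcal S)\,\dd z>0$.

Fix $N>1/c$. When the Bessel bridge exceeds a level, it makes infinitely many excursions above it. So we can choose $N$ rational targets which, with positive probability, fall in distinct intervals of length less than $a$ for the peeling step of radius $r$ in $\bW$. By (B4) again, there is a good surface $X'$ with the given record whose hole $W'$ contains $N$ disjoint holes $W^1,\ldots,W^N$ belonging to $\mathcal S$.

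For each $j$, choose a good surface $X_j\in\mathcal E$ with the given record, whose hole $\bW^*$ is isomorphic to $\bW^j$. Combining this isomorphism with a matching gives a local isomorphism from the open subset $(X_j\setminus\ov W)\cup W^*$ of $X_j$ onto $(X'\setminus\ov{W'})\cup W^j$. By \eqref{local} and \eqref{piece},
$$Q_{X'}\big(K\subset(X'\setminus\ov{W'})\cup W^j,\ K\cap W^j\neq\varnothing\big)\geq c,\qquad1\leq j\leq N.$$
These $N$ events are disjoint, which is a contradiction.
\end{proof}

\section{Passage to the limit}

From now on, $(K,M)$ is a local pair with $K\supset\partial X$. By Proposition \ref{connected}, we may apply Proposition \ref{cover} to $K$. We exclude the trivial case where $K=X$ almost surely.

\subsection{Convergence of the holes}

We sample a point $x$ in the complement of $K$, working under the probability measure $\P^*$ proportional to $\mathbf 1_{\{x\notin K\}}\,\P(\dd\omega)\,V(\dd x)$. Let $U$ be the component of $X\setminus K$ that contains $x$. Let $E_n$ be the event that $x\in W_w$ for some $w\in\WW_{1/n}(X,K)$. On $E_n$, write $w_n$ for this word and $W^n$ for its hole, with metric $d^n$, curve $\Gamma^n$ and perimeter $\ell_n$. By Proposition \ref{cover}, $\P^*$-almost surely, $E_n$ holds for all large $n$, $\ov{W^n}\subset U$, and
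\begin{equation}\label{exhaust}
\text{every compact subset of $U$ is contained in $W^n$ for all large $n$.}
\end{equation}

Suppose that, for every word $w$, we are given a variable $\Xi_w$ that is exterior for $w$. We claim that
\begin{equation}\label{key}
\text{under $\P^*(\cdot\mid E_n)$, the conditional law of $\bW^n$ given $(\Xi_{w_n},\ell_n)$ is $\P^\bullet_{\ell_n}$.}
\end{equation}
Indeed, up to the normalizing constant, $\E^*[\mathbf 1_{E_n}f(\Xi_{w_n},\ell_n)G(\bW^n)]$ equals
$$\sum_w\E\big[\mathbf 1_{\{w\in\WW_{1/n}(X,K)\}}\,f(\Xi_w,L_{W_w})\,V(W_w)\,G(\bW_w)\big].$$
The indicator is exterior by Proposition \ref{cover} (ii). By Lemma \ref{exterior}, we may replace $V(W_w)G(\bW_w)$ with $L_{W_w}^2\E^\bullet_{L_{W_w}}[G]$, and then replace $L_{W_w}^2$ with $V(W_w)$. This proves \eqref{key}.

\begin{lemma}\label{conv}
The following hold under $\P^*$.

\noindent{\rm(i)} The sequence $(\log\ell_n)$ is tight.

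\noindent{\rm(ii)} Almost surely, $\wh U$ is compact, and $\ov{W^n}\to\wh U$ and $\partial W^n\to\wh U\setminus U$ for the Hausdorff distance in $\wh U$.

\noindent{\rm(iii)} The supremum of $|d^n-d_U|$ over $\ov{W^n}\times\ov{W^n}$ tends to $0$ in probability.
\end{lemma}

\begin{proof}
By \eqref{exhaust}, $V(W^n)\to V(U)\in(0,\infty)$. By \eqref{key}, the law of $V(W^n)/\ell_n^2$ given $E_n$ is a fixed law on $(0,\infty)$. This gives (i).

For a surface $Y$ and $\rho>0$, let $\theta(Y,\rho)$ be the maximal distance from a point of $Y$ to the set $\{y:d(y,\partial Y)\geq\rho\}$, with $\theta=\infty$ if this set is empty. By compactness, $\theta(Y,\rho)\downarrow0$ as $\rho\downarrow0$. From (i), \eqref{key} and scaling, we get, for every $\eta>0$,
\begin{equation}\label{thin}
\lim_{\rho\to0}\ \limsup_{n\to\infty}\ \P^*\big(\theta(\bW^n,\rho)>\eta\big)=0.
\end{equation}
The set $C_\rho=\{y\in U:d(y,K)\geq\rho\}$ is a compact subset of $U$. By \eqref{dist-bdry}, it contains every point of $W^n$ at $d^n$-distance at least $\rho$ from $\partial W^n$. Since $d_U\leq d^n$, and every point of $U$ lies in $W^n$ for large $n$, we have
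$$\theta_\rho:=\sup_{y\in U}d_U(y,C_\rho)\leq\liminf_{n\to\infty}\theta(\bW^n,\rho).$$
By Fatou's lemma and \eqref{thin}, $\theta_\rho\to0$ in probability as $\rho\to0$, and then almost surely by monotonicity. So $(U,d_U)$ is totally bounded, and $\wh U$ is compact.

For large $n$, we have $C_\rho\subset W^n$. Then $\ov{W^n}$ is $\theta_\rho$-dense in $\wh U$, and every point of $\partial W^n$ is within distance $\rho$ of $\wh U\setminus U$. Conversely, a shortest path in $\wh U$ from a point of $\wh U\setminus U$ to $C_\rho$ has length at most $\theta_\rho$ and must cross $\partial W^n$. This proves (ii).

For (iii), we first check that $d^n\to d_U$ uniformly on $C_\rho\times C_\rho$, almost surely. Take $\ve<\rho/2$ and a finite $\ve$-net of $C_\rho$. Join each pair of points of the net by a path in $U$ whose length exceeds their $d_U$-distance by at most $\ve$. For large $n$, the hole $W^n$ contains these paths and $C_{\rho/2}$, by \eqref{exhaust}. Then $d_U\leq d^n\leq d_U+5\ve$ on $C_\rho\times C_\rho$, as required. Next, any point of $\ov{W^n}$ is within $d^n$-distance $\theta(\bW^n,\rho)$ of $C_\rho$. So, for large $n$ and all $y,z\in\ov{W^n}$,
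$$0\leq d^n(y,z)-d_U(y,z)\leq4\,\theta(\bW^n,\rho)+\sup_{C_\rho\times C_\rho}(d^n-d_U).$$
We conclude using \eqref{thin}.
\end{proof}

Since also $V(U\setminus W^n)\to0$, the inclusion of $\ov{W^n}$ in $\wh U$ shows that
\begin{equation}\label{close}
\dd_{GHPU}\big(\bW^n,(\wh U,d_U,V,\Gamma^n)\big)\longrightarrow0\quad\text{in probability}.
\end{equation}
This remains true if $\Gamma^n$ is replaced on both sides by any standard boundary curve of $\bW^n$.

\begin{proposition}\label{geometry}
Almost surely, for every component $U$ of $X\setminus K$, the limit
$$|\partial U|:=\lim_{\ve\to0}\ve^{-2}\,V\big(\{y\in U:d(y,K)\leq\ve\}\big)$$
exists in $(0,\infty)$. The space $(\wh U,d_U,V)$ admits a standard boundary curve, which makes it a surface with perimeter $|\partial U|$ and boundary $\wh U\setminus U$. Moreover,
\begin{equation}\label{squares}
\E\Big[V(K)+\sum_U|\partial U|^2\Big]=\xi^2.
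\end{equation}
\end{proposition}

\begin{proof}
Along a subsequence, $\ell_n$ converges in distribution to a law $\nu$ on $(0,\infty)$. By \eqref{key} and scaling, the law of $\bW^n$ converges to $\int\nu(\dd\ell)\,\P^\bullet_\ell$ along this subsequence. By \eqref{close} and Lemma \ref{conv} (ii), the marked space $(\wh U,d_U,V,\wh U\setminus U)$ under $\P^*$ is distributed as $(X,d,V,\partial X)$ under this mixture. Together with (B2) and \eqref{dist-bdry}, this gives the first assertions for the component containing $x$. Every component has positive volume, so they hold $\P$-almost surely for all components. Finally, $\E^\bullet_\ell[\ell^2/V(X)]=1$ gives $\E^*[|\partial U|^2/V(U)]=1$. This means that $\E[\sum_U|\partial U|^2]=\E[V(X\setminus K)]$, which is \eqref{squares}.
\end{proof}

\subsection{The main theorem}

By \eqref{squares}, we can rank the components of $X\setminus K$ in a finite or infinite sequence $U_1,U_2,\ldots$ with nonincreasing perimeters $L_i=|\partial U_i|$. Ties are broken uniformly at random. For each $i$, we choose a standard boundary curve $\Gamma_i$ of $\wh U_i$ with a uniform origin and a uniform direction. All these choices are conditionally independent given $(X,K,M)$. We set
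$$\bU_i:=(\wh U_i,d_{U_i},V,\Gamma_i),\qquad\gamma_i:=\pi\circ\Gamma_i|_{[0,L_i]}.$$
The loop $\gamma_i$ takes values in $K$, and describes how $\bU_i$ is attached to $K$. If there are fewer than $i$ components, we set $L_i=0$ and let $\bU_i$ be a cemetery point.

We let $\F_K$ be the $\sigma$-field generated by the variables $f(X,K,M,(\gamma_i))$, where $f$ is measurable and satisfies
$$f\big(X',\phi(K),M,(\phi\circ\gamma_i)\big)=f\big(X,K,M,(\gamma_i)\big)$$
for every local isomorphism $\phi$ whose domain contains $K$. For example, the mark $M$, the perimeters $L_i$, the volume $V(K)$ and the sets $\{(s,t):\gamma_i(s)=\gamma_j(t)\}$ are $\F_K$-measurable. More generally, $\F_K$ contains, up to null sets, every event that can be decided from the intrinsic geometry of each neighborhood $K^\ve$ with these decorations.

\begin{theorem}\label{main}
Let $X$ be a free Brownian disk, and let $(K,M)$ be any local pair such that $K\supset\partial X$. Conditionally on $\F_K$, the spaces $\bU_1,\bU_2,\ldots$ are independent free Brownian disks with respective perimeters $L_1,L_2,\ldots$
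\end{theorem}

By (B2), the conclusion remains true if the origins and directions of the curves $\Gamma_i$ are changed in an $\F_K$-measurable way.

\begin{proof}
\textit{Step 1: matchings transport the ranks and the curves.} Let $\phi$ be a matching from $X$ to $X'$ for a word whose hole $W$ satisfies $K\cap\ov W=\varnothing$, and set $K'=\phi(K)$. We may assume that the conclusions of Proposition \ref{geometry} hold for $(X,K)$ and $(X',K')$.

Let $U$ be the component of $X\setminus K$ containing $W$, and define $U'$ similarly. The set $U\setminus W$ is connected, because each of its points is joined within it to the loop $\partial W$. So the components of $(X\setminus W)\setminus K$ are $U\setminus W$ and the components of $X\setminus K$ other than $U$. It follows that $\phi$ maps $U\setminus W$ onto $U'\setminus W'$. It maps the other components onto the other components of $X'\setminus K'$, and extends to volume-preserving isometries between their completions.

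Set $\rho=d(K,\ov W)$. By Lemma \ref{nbhd}, we have $\rho=d'(K',\ov{W'})$, and $\phi$ preserves the distance to $K$ on $K^{\rho/2}$. A path of length less than $\rho/2$ starting in $K^{\rho/2}$ avoids $\ov W$, and similarly in $X'$. So $\phi$ preserves $d_U$-distances less than $\rho/2$ between points of $U\cap K^{\rho/2}$. Hence it extends to a homeomorphism from $\wh U\setminus W$ onto $\wh{U'}\setminus W'$, which is a local isometry outside $\ov W$. This extension preserves volumes and distances to the boundary near the boundary. By (B2), $U$ and $U'$ have the same perimeter, and their standard boundary curves correspond.

Thus $\phi$ transports the conditional law of the ranks and of the curves $\Gamma_i$, and it commutes with the projections $\pi$. We may therefore use Lemma \ref{exterior} (ii) and \eqref{key} with these additional objects.

Fix $i$, and let $\mathcal G_i$ be generated by $\F_K$ and the spaces $\bU_j$, $j\neq i$. By what precedes, the event $\{W\subset U_i\}$ is exterior, and on this event every $\mathcal G_i$-measurable variable is exterior.

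\smallskip
\textit{Step 2: the conditional law of one component.} Assume that $\P(L_i>0)>0$. We argue under $\P^*(\cdot\mid x\in U_i)$, so that $U=U_i$. Let $\Xi$ be a bounded $\mathcal G_i$-measurable real variable.

We first align the curve $\Gamma^n$ with $\Gamma_i$. Let $s_n$ and $s'_n$ be the smallest $t\in[0,\ell_n)$ that minimize $d_U(\Gamma_i(0),\Gamma^n(t))$ and $d_U(\Gamma_i(L_i/4),\Gamma^n(t))$ respectively. Set $\wt\Gamma^n(t)=\Gamma^n(s_n\pm t)$, choosing the sign so that $\wt\Gamma^n$ visits $\Gamma^n(s'_n)$ during $[0,\ell_n/2]$, and choosing $+$ if both signs work. By Step 1 and Lemma \ref{nbhd} (ii) applied in $\wh U$, the parameters $s_n$ and $s'_n$ are given by exterior variables. So \eqref{key} and (B2) show that
\begin{equation}\label{aligned}
\text{given $E_n$ and $(\Xi,\ell_n)$, the surface $(\ov{W^n},d^n,V,\wt\Gamma^n)$ has law $\P^\bullet_{\ell_n}$.}
\end{equation}
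By Lemma \ref{conv} (ii), we also have
\begin{equation}\label{two}
d_U\big(\Gamma_i(0),\wt\Gamma^n(0)\big)\longrightarrow0,\qquad d_U\big(\Gamma_i(L_i/4),\wt\Gamma^n([0,\ell_n/2])\big)\longrightarrow0.
\end{equation}

Since $d_U\leq d^n$, it follows from \eqref{aligned} and Lemma \ref{conv} (i) that the loops $\wt\Gamma^n$ are equicontinuous in probability in $\wh U$. Hence the triples
$$\big(\Xi,\ \ell_n,\ (\wh U,d_U,V,\Gamma_i,\wt\Gamma^n)\big)$$
are tight. As the law of $(\Xi,\bU_i)$ does not depend on $n$, we may write a subsequential limit in distribution as $(\Xi,\ell,(\wh U,d_U,V,\Gamma_i,\wt\Gamma))$. By \eqref{close}, \eqref{aligned} and the continuity of $\ell\mapsto\P^\bullet_\ell$, the conditional law of $(\wh U,d_U,V,\wt\Gamma)$ given $(\Xi,\ell)$ is $\P^\bullet_\ell$.

In particular, $\ell=L_i$ and $\wt\Gamma$ is a standard boundary curve of $\wh U$. By \eqref{two}, it starts from $\Gamma_i(0)$ and visits $\Gamma_i(L_i/4)$ during $[0,L_i/2]$. This forces $\wt\Gamma=\Gamma_i$. Since $\Xi$ was arbitrary, the conditional law of $\bU_i$ given $\mathcal G_i$ is $\P^\bullet_{L_i}$ under $\P^*(\cdot\mid x\in U_i)$.

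If we forget $x$, this probability measure is $\P(\cdot\mid L_i>0)$ biased by $V(U_i)$, which is a function of $\bU_i$. Removing the bias, we find that the conditional law of $\bU_i$ given $\mathcal G_i$ under $\P$ is $\P_{L_i}$, on the event $\{L_i>0\}$.

\smallskip
\textit{Step 3: conclusion.} Let $F\geq0$ be $\F_K$-measurable and vanish on $\{L_k=0\}$, and let $G_1,\ldots,G_k\geq0$ be measurable. Applying Step 2 successively to $i=1,\ldots,k$ gives
$$\E\Big[F\prod_{i=1}^kG_i(\bU_i)\Big]=\E\Big[F\prod_{i=1}^k\E_{L_i}[G_i]\Big].\qedhere$$
\end{proof}

\begin{corollary}\label{coro}
Let $K$ be a local set containing $\partial X$. Almost surely, the topological boundary of every component of $X\setminus K$ is the range of a continuous loop, and has Hausdorff dimension at most $2$. Moreover, $\E[\sum_iL_i^3]\leq\xi^3$.
\end{corollary}

\begin{proof}
The boundary of $U_i$ is the range of $\gamma_i$. It is a $1$-Lipschitz image of the boundary of a Brownian disk, which has dimension $2$ by \cite{Bet}. Next, (B1) gives $v^{3/2}\,\P_L(V(X)>v)\to cL^3$ as $v\to\infty$, for a constant $c>0$. By Theorem \ref{main}, for every $k$,
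$$v^{3/2}\,\P\Big(\max_{i\leq k}V(U_i)>v\,\Big|\,\F_K\Big)\longrightarrow c\sum_{i\leq k}L_i^3.$$
Since $V(U_i)\leq V(X)$, Fatou's lemma gives the bound.
\end{proof}

\section{The Brownian half-plane}

\subsection{Large disks inside the half-plane}

Let $\HH=(\HH,d,V,\Lambda)$ be the curve-decorated Brownian half-plane. We use the following facts from \cite[Section 3]{LGR2}. The space $\HH$ is boundedly compact, geodesic and homeomorphic to the closed half-plane. The curve $\Lambda:\R\to\partial\HH$ is a standard boundary curve, with vague convergence in (B2). The law of $\HH$ is invariant under translations of $\Lambda$, and under the scaling in (B1). The process $d(\Lambda(0),\Lambda(t))/\sqrt3$, $t\geq0$, is a five-dimensional Bessel process. If $t>0$ and $\Lambda(t)\notin B_r(\Lambda(0))$, the component of $\Lambda(t)$ in the complement of this ball is bounded if and only if $d(\Lambda(0),\Lambda(\cdot))$ returns to $r$ after time $t$.

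Local isomorphisms between half-planes, and local pairs in $\HH$, are defined as in Section \ref{sec:local}. We also consider local isomorphisms between a disk and a half-plane, for which the boundary curve of the disk is restricted to one period. The last fact that we need is the following coupling.
\begin{itemize}
\item[(H)] For every $R>0$, one can couple $\HH$ with a disk of law $\P_\ell$ so that, with probability tending to $1$ as $\ell\to\infty$, there is a local isomorphism between neighborhoods of $B_R(\Lambda(0))$ and $B_R(\Gamma(0))$. Here $\Gamma$ is restricted to $(-\ell/2,\ell/2]$.
\end{itemize}
This is the coupling of curve-decorated balls from \cite[Section 3]{LGR2}, used with a radius much larger than $R$. See \cite{BMR,GM0} for earlier versions.

The coupling alone does not turn a local set of $\HH$ into a local set of a disk, since local isomorphisms do not preserve the property of lying in a given ball. We use instead a subset of the disk defined only in terms of the boundary curve.

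\begin{lemma}\label{embed}
Let $\Omega_0$ be a Borel set carrying the law of $\HH$. There are numbers $a_n,b_n\to\infty$ and $\ell_n>a_n+b_n$, and random pairs $(X_n,\HH_n)$, with the following properties. The disk $X_n$ has law $\P_{\ell_n}$, and $\HH_n\in\Omega_0$. There is a local isomorphism $\psi_n$ from
$$O_n:=X_n\setminus\Gamma([b_n,\ell_n-a_n])$$
onto an open subset of $\HH_n$, where $\Gamma$ is restricted to $(-a_n,\ell_n-a_n]$.
\end{lemma}

\begin{proof}
Let $m>0$, and consider the event that $\Lambda(0)$ belongs to a bounded component $C$ of $\HH\setminus B_{\sqrt m}(\Lambda(-m))$. It has a positive probability, which does not depend on $m$. On this event, let $(-a,b)$ be the component of $\{t:d(\Lambda(-m),\Lambda(t))>\sqrt m\}$ containing $0$.

Make the same construction in a disk of large perimeter, and apply (H) with the origin at time $-m$. For each $A>0$, on the event $\{b\leq A\}$, the joint law of $a$, $b$ and the component converges in total variation to the corresponding law in $\HH$. So the description in Theorem \ref{input} carries over. Namely, $C\cap\partial\HH=\Lambda((-a,b))$, and $\ov C$ is a surface for the intrinsic metric, with a perimeter $\ell>a+b$ and a boundary curve that follows $\Lambda$ on $(-a,b)$. Its conditional law given $(a,b,\ell)$ is $\P_\ell$. By (B2), this is still true when the origin of its curve is moved to $\Lambda(0)$.

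The law of $(a,b)/m$ does not depend on $m$. We may therefore choose $m$, and a value $(a_n,b_n,\ell_n)$ with $a_n,b_n>n$, such that conditionally on this value $\HH$ belongs to $\Omega_0$ and $\ov C$ has law $\P_{\ell_n}$. Under this conditional law, take $\HH_n=\HH$ and $X_n=\ov C$, and let $\psi_n$ be the inclusion of $C$.
\end{proof}

\subsection{The strong Markov property}

Let $(K,M)$ be a local pair in $\HH$, with $K$ compact. Set
$$T:=1+\sup\big(\{0\}\cup\{t:\Lambda(t)\in K\}\big).$$
The open set $\HH\setminus(K\cup\partial\HH)$ has exactly one unbounded component, which we denote by $U_0$. For $t\geq0$, the point $\Lambda(T+t)$ has a neighborhood that avoids $K$, and we regard it as a point of $\wh U_0$.

\begin{theorem}\label{half}
Almost surely, $(\wh U_0,d_{U_0},V)$ has a unique standard boundary curve $\Lambda_0$ such that $\Lambda_0(t)=\Lambda(T+t)$ for $t\geq0$. The bounded components of $\HH\setminus(K\cup\partial\HH)$ define surfaces $\bU_1,\bU_2,\ldots$ with perimeters $L_1\geq L_2\geq\cdots$, in the same way as in Theorem \ref{main}. Furthermore:
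\begin{itemize}
\item[\rm(i)] the space $\bU_0:=(\wh U_0,d_{U_0},V,\Lambda_0)$ is a Brownian half-plane, which is independent of $(M,T,(\bU_i)_{i\geq1})$;
\item[\rm(ii)] conditionally on $(M,T,(L_i)_{i\geq1})$, the spaces $\bU_i$, $i\geq1$, are independent free Brownian disks with perimeters $L_i$.
\end{itemize}
\end{theorem}

If a function $F(\HH,K,M)$ is invariant under local isomorphisms defined near $K$, then the pair $(K,(M,F))$ is again local. So the theorem shows that $\bU_0$ is independent of all the information contained in an infinitesimal neighborhood of $K$.

\begin{proof}
We first transfer the local pair to the disks of Lemma \ref{embed}. Given $(X_n,\HH_n)$, sample $(K,M)$ according to $Q_{\HH_n}$, and set
$$(K_n,M_n):=\begin{cases}\big(\psi_n^{-1}(K)\cup\partial X_n,\,(M,T)\big)&\text{if }K\subset\psi_n(O_n),\\(X_n,\dagger)&\text{otherwise.}\end{cases}$$
We claim that this is a local pair in $X_n$. Consider two realizations $(X_n,\HH_n,\psi_n)$ and $(X'_n,\HH'_n,\psi'_n)$, and a local isomorphism $\phi:O\to O'$ between $X_n$ and $X'_n$. If $O$ does not contain $\partial X_n$, both sides of \eqref{local} vanish. Otherwise, $\psi'_n\circ\phi\circ\psi_n^{-1}$ is a local isomorphism from $\psi_n(O\cap O_n)$ onto $\psi'_n(O'\cap O'_n)$, to which the locality of $(K,M)$ applies. This gives \eqref{local} on the event $\{M_n\neq\dagger\}$. The event $\{M_n=\dagger\}$ contributes only if $O=X_n$. In that case $O'=X'_n$, and its two probabilities agree by taking complements. Taking the identity for $\phi$ shows in particular that the conditional law of $(K_n,M_n)$ depends only on $X_n$. The claim follows, and Theorem \ref{main} applies to $(K_n,M_n)$.

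We now couple $X_n$ with the original half-plane $\HH$. Below, ``with high probability'' means with probability tending to $1$. Since $a_n,b_n\to\infty$, (H) provides radii $R_n\to\infty$ and couplings such that, with high probability, there is a local isomorphism $\chi_n$ from a neighborhood of $B_{R_n}(\Lambda(0))$ onto an open subset of $O_n$. Applying \eqref{local} to $\psi_n\circ\chi_n$, we can extend the coupling so that, with high probability,
$$K\subset B_{R_n}(\Lambda(0)),\qquad K_n=\chi_n(K)\cup\partial X_n,\qquad M_n=(M,T).$$

Choose a compact half-disk $D\subset\HH$, bounded by a cross-cut $J$, whose interior relative to $\HH$ contains $K\cup\Lambda([0,T])$. With high probability, $D\subset B_{R_n}(\Lambda(0))$. The bounded components of $\HH\setminus(K\cup\partial\HH)$ lie in $D$, so $\chi_n$ maps them onto components of $X_n\setminus K_n$, preserving intrinsic metrics and volumes. Every other component of $X_n\setminus K_n$ meets the connected set $\chi_n(J)\cap X_n^\circ$, which avoids $K_n$. So there is exactly one other component, say $U^n$, and it is the component adjacent to the arc $\Gamma([T,b_n))$. This proves the assertion about the geometry of the bounded components, and we can arrange that their ranks and curves correspond under the coupling.

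The index of $U^n$ is $\F_{K_n}$-measurable, since its loop is the only one that visits $\Gamma(T)$. Near the arc $\Gamma([T,b_n))$, the completion of $U^n$ coincides with $X_n$. By (B2), its standard boundary curves follow this arc at unit speed. After an $\F_{K_n}$-measurable change of origin and direction, its curve equals $\Gamma(T+t)$ for $0\leq t<b_n-T$. Write $\bU^n$ for the resulting surface. Its perimeter is at least $b_n-T$, and so tends to $\infty$ in probability. By Theorem \ref{main}, conditionally on $\F_{K_n}$, the surface $\bU^n$ and the other components are independent free Brownian disks. Letting $n\to\infty$ gives (ii).

Finally, fix $\rho>0$. Intrinsic distances are at least as large as ambient ones. So, with high probability, $\chi_n$ induces an isomorphism between the balls of radius $\rho$ centered at $\Lambda(T)$ in $\wh U_0$ and at $\Gamma(T)$ in $\bU^n$, under which the boundaries correspond. By (H), the conditional law of the latter ball, given $\F_{K_n}$ and the other components, converges in total variation, in probability, to the law of a ball in the Brownian half-plane. Since $\rho$ is arbitrary, the pointed space $(\wh U_0,d_{U_0},V,\Lambda(T))$ is a Brownian half-plane. It has two standard boundary curves starting from $\Lambda(T)$, and by (B2) exactly one of them follows $\Lambda(T+\cdot)$ at positive times. This is the curve $\Lambda_0$. With high probability, it corresponds to the curve of $\bU^n$ on any given bounded time interval. The same convergence, now for curve-decorated balls, gives (i).
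\end{proof}

\end{document}
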